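\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title[Corner-type smoothing via chord coordinates]{Smoothing inequalities for corner-type bilinear averages: a short proof via chord coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{42B15, 42B20}
\keywords{Smoothing inequality, corner-type average, oscillatory integral operator}

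\begin{abstract}
Hsu and Lin determined the real analytic plane curves whose corner-type bilinear averages satisfy a Sobolev smoothing inequality. We give a short proof of their characterization and of its quantitative counterpart for $C^4$ curves. After one application of the Cauchy--Schwarz inequality, we use the chords of the curve as coordinates. The problem becomes an $L^2$ bound for a linear oscillatory integral operator on the line, which follows from $TT^*$. The argument needs no o-minimal theory, and it removes the complexity constant from the quantitative theorem.
\end{abstract}
\maketitle

\section{Introduction}

Fix an open interval $I$, a curve $\gamma=(\gamma_1,\gamma_2):I\to\R^2$, and a weight $\rho\in C^1_c(I)$. The associated corner-type average is
\[
\cA_{\gamma,\rho}(f,g)(x,y):=\int f(x+\gamma_1(t),y)\,g(x,y+\gamma_2(t))\,\rho(t)\,dt .
\]
The Cauchy--Schwarz inequality in $(x,y)$ gives
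\begin{equation}\label{eq_trivial}
\|\cA_{\gamma,\rho}(f,g)\|_{L^1}\le\|\rho\|_{L^1}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
Write $e(z):=e^{2\pi iz}$, $\langle z\rangle:=(1+|z|^2)^{1/2}$, and $\|f\|_{H^{(s_1,s_2)}}:=\|\langle\xi_1\rangle^{s_1}\langle\xi_2\rangle^{s_2}\widehat f\|_{L^2}$. A \textit{smoothing inequality} is an improvement of \eqref{eq_trivial} to
\begin{equation}\label{eq_smoothing}
\|\cA_{\gamma,\rho}(f,g)\|_{L^1}\le C_{\gamma,\rho,\varepsilon}\|f\|_{H^{(-\varepsilon,0)}}\|g\|_{H^{(0,-\varepsilon)}},\qquad f,g\in L^2(\R^2),
\end{equation}
with $\varepsilon>0$. Our purpose is to give a short proof of the following theorem of Hsu and Lin \cite{HL}.

\begin{theorem}\label{thm_analytic}
Suppose that $\gamma$ is real analytic and that $\rho\in C^1_c(I)$ has $\int\rho\ne0$. Then \eqref{eq_smoothing} holds for some $\varepsilon>0$ and some finite constant if and only if the image of $\gamma$ lies in none of the curves
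\begin{equation}\label{eq_four}
ax+by=c,\qquad ae^{\alpha x}+by=c,\qquad ax+be^{\beta y}=c,\qquad ae^{\alpha x}+be^{\beta y}=c,
\end{equation}
where $(a,b,c)\in\R^3\setminus\{0\}$ and $\alpha,\beta\in\R\setminus\{0\}$.
\end{theorem}

In \cite{HL} the weight is also assumed to be non-negative and $C^2$. As in that paper, the theorem is derived from a quantitative statement about the following class of curves, which was introduced there.

\begin{definition}[$A$-admissibility]
For $\gamma\in C^4(I)$, put
\[
W:=\gamma'\wedge\gamma''=\gamma_1'\gamma_2''-\gamma_2'\gamma_1'',\qquad
\chi:=\frac{\gamma_1'\gamma_2'}{W}\,\gamma'\quad\text{where }W\neq0.
\]
Let $A\ge2$. The curve $\gamma$ is \textit{$A$-admissible} if, everywhere on $I$,
\[
|\gamma^{(k)}|\le A\quad(1\le k\le4),\qquad |\gamma_1'|,\ |\gamma_2'|,\ |W|,\ |\chi'\wedge\chi''|\ge A^{-1}.
\]
\end{definition}

\begin{remark}\label{rmk_length}
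Admissibility is unaffected by exchanging $\gamma_1$ and $\gamma_2$. It also forces $|I|\le2A^5$, since the slope $\gamma_2'/\gamma_1'$ is bounded by $A^2$ while its derivative $W/(\gamma_1')^2$ has modulus at least $A^{-3}$.
\end{remark}

\subsection{Decay estimates and smoothing inequalities}
We use finite differences in place of frequency projections, because differences are local. Set
\[
\Delta^{(1)}_hf(x,y):=f(x+h,y)-f(x,y),\qquad \Delta^{(2)}_hg(x,y):=g(x,y+h)-g(x,y).
\]

\begin{theorem}[Decay estimate]\label{thm_decay}
There is an absolute constant $C$ such that, for every $A$-admissible $\gamma$, every $\rho\in C^1_c(I)$, and every $0<h\le1$,
\[
\|\cA_{\gamma,\rho}(\Delta^{(1)}_hf,g)\|_{L^1}+\|\cA_{\gamma,\rho}(f,\Delta^{(2)}_hg)\|_{L^1}
\le A^Ch^{\frac1{19}}\|\rho\|_{C^1}\|f\|_{L^2}\|g\|_{L^2}.
\]
\end{theorem}

\begin{theorem}[Smoothing for admissible curves]\label{thm_admissible}
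For every $A$-admissible $\gamma$ and every $\rho\in C^1_c(I)$, the inequality \eqref{eq_smoothing} holds with $\varepsilon=\frac1{40}$ and $C_{\gamma,\rho,\varepsilon}=A^C\|\rho\|_{C^1}$, where $C$ is absolute.
\end{theorem}

\begin{remark}
The corresponding constant in \cite{HL} is a multiple of $\max(A,d^{-1})^{c}\,|I|\,\Xi_\Gamma^{3/10}\|\rho\|_{C^2}$, with $c$ absolute. Here $d=\dist(\supp\rho,I^c)$, and $\Xi_\Gamma\in[1,\infty]$ counts the components of certain level sets. Since $|I|\ge d$, \textbf{Theorem \ref{thm_admissible}} contains that result and shows that the finiteness of $\Xi_\Gamma$ is not needed. At frequency $\lambda$, \textbf{Theorem \ref{thm_decay}} gains $\lambda^{-1/19}$, compared with $\lambda^{-1/20}\log^{3/20}\lambda$ in \cite{HL}.
\end{remark}

\subsection{Earlier work and the method}

\textit{Euclidean setting.} Christ, Durcik, and Roos \cite{CDR} proved the first inequality of the type \eqref{eq_smoothing}, for the parabola, by means of sublevel set estimates. Classes of polynomial curves are treated in \cite{CG,KMPWW}. Gaitan and Lie \cite[Section 11]{GL} found a shorter proof for the parabola, based on wave packets and a sparse--uniform dichotomy.

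Hsu and Lin \cite{HL} extended that dichotomy to general curves. They apply stationary phase to the multiplier $m(\xi)=\int e(\xi\cdot\gamma(t))\rho(t)\,dt$, estimate two Gowers-type norms of its pieces, and combine the two bounds by a mixed-norm interpolation. The constant $\Xi_\Gamma$ enters both bounds, and they control it by o-minimality. None of these steps is needed below.

\textit{Finite fields.} Han, Lacey, and Yang \cite{HLY}, building on \cite{BC,DLS}, expand the square of the $L^2$ norm of the average and obtain a family of one-dimensional operators, whose kernels are multiplicative derivatives of $m$. The role of the $L^2$ norms of the fibers in that argument is made explicit in \cite{LSTW}. The same expansion begins one of the two estimates of \cite{HL}, although there the power decay comes from the other one.

\textit{The present argument.} We also start from this expansion, but we never pass to the multiplier. The square involves two points $\gamma(t)$ and $\gamma(s)$, and we take the chord $(u,v)=\gamma(s)-\gamma(t)$ as the variable of integration. Up to translations, the two copies of $f$ then depend only on $u$, and the two copies of $g$ only on $v$. Plancherel's theorem turns the translations into an explicit kernel $K_\zeta(u,v)$, whose phase is a linear function of $\gamma(t)$. This kernel is the Fourier transform of the multiplicative derivative used in \cite{HLY,HL}. Three observations complete the proof.
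\begin{itemize}
\item The vector $\partial_u\partial_v\gamma(t)$ is a multiple of $\chi(t)-\chi(s)$. For large $\zeta$, the curvature of $\chi$ therefore gives decay by H\"ormander's $TT^*$ argument \cite{Ho}.
\item For small $\zeta$, the difference $\Delta_h^{(1)}$ can be moved onto the kernel.
\item The average commutes with multiplying $f$ by a function of $y$ and $g$ by a function of $x$. We may thus divide each fiber by its norm, and no interpolation is required.
\end{itemize}
From \cite{HL} we take the curve $\chi$, the idea that its curvature makes one of two derivatives of a phase large, and the counterexamples for \eqref{eq_four}, which we write in a single formula. Related counterexamples go back to Christ and Zhou \cite{CZ}. The two classical estimates that we quote are stated in \textsc{Appendix \ref{sec_appendix}}.

\section{Decay estimate for corner-type averages}

In this section $X\lesssim Y$ means $X\le A^CY$ with $C$ absolute, and $X\approx Y$ means $X\lesssim Y\lesssim X$. We abbreviate $\cA:=\cA_{\gamma,\rho}$ and $\Delta_h:=\Delta_h^{(1)}$.

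The components of $\chi'$ and $\chi''$ are polynomials in $1/W$ and the components of $\gamma',\dots,\gamma^{(4)}$. Hence there is a fixed power $L$ of $A$ such that every $A$-admissible curve satisfies
\begin{equation}\label{eq_L}
|\chi'|,\ |\chi''|\le L/A,\qquad L\ge5A^2 .
\end{equation}

\begin{definition}[Short graphs]
The pair $(\gamma,\rho)$ is a \textit{short graph} if $\gamma(t)=(t,\varphi(t))$ is $A$-admissible, $0\in I$, $\varphi(0)=0$, $|I|\le(2L)^{-3}$, and $\rho\in C^1_c(I)$ is real with $\|\rho\|_{C^1}\le1$.
\end{definition}

A short graph has length at most $1$, and it satisfies
\[
A^{-1}\le|\varphi'|,\ |\varphi''|\le A,\qquad \chi=\frac{(\varphi',(\varphi')^2)}{\varphi''}.
\]
The next three propositions concern a fixed short graph.

\begin{proposition}[Chord coordinates]\label{prop_chord}
The map
\[
(t,s)\mapsto w=(u,v):=(s-t,\ \varphi(s)-\varphi(t))
\]
is a $C^4$ diffeomorphism from $\{(t,s)\in I^2:t\ne s\}$ onto an open set $\Omega\subseteq\{0<|w|\le1\}$, whose horizontal and vertical sections are intervals or empty. With $D:=\varphi'(s)-\varphi'(t)$, we have $du\,dv=|D|\,dt\,ds$. As functions on $\Omega$, the quantities $t,s,D$ satisfy
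\begin{equation}\label{eq_sizes}
|u|\approx|v|\approx|D|,\qquad |\nabla t|+|\nabla s|\lesssim|w|^{-1},\qquad|\nabla D|\lesssim1,
\end{equation}
\begin{equation}\label{eq_key}
\partial_u\partial_v\,\gamma(t)=\frac{\varphi''(t)\varphi''(s)}{D^3}\,\big(\chi(t)-\chi(s)\big).
\end{equation}
\end{proposition}

For $\zeta\in\R^2$, define the following functions on $\Omega$, and extend them by zero to $\R^2$:
\[
a(u,v):=\frac{\rho(t)\rho(s)}{|D|},\qquad K_\zeta(u,v):=e\big(\zeta_1t-\zeta_2\varphi(t)\big)\,a(u,v).
\]

\begin{proposition}[Kernel estimates]\label{prop_kernel}
The function $K_\zeta$ is $C^1$ on $\R^2\setminus\{0\}$, and
\begin{equation}\label{eq_pointwise}
|K_\zeta(w)|\lesssim|w|^{-1},\qquad|\nabla K_\zeta(w)|\lesssim\langle\zeta\rangle|w|^{-2}.
\end{equation}
For $\zeta\ne0$, the integral operator $T_\zeta$ with kernel $K_\zeta(u,v)$ satisfies
\begin{equation}\label{eq_operator}
\|T_\zeta\|_{L^2(\R)\to L^2(\R)}\lesssim|\zeta|^{-\frac14}.
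\end{equation}
\end{proposition}

\begin{proposition}[$L^2$ estimate for normalized fibers]\label{prop_L2}
Let $f,g$ be bounded and supported in $[-3,3]^2$, with $\|f(\cdot,y)\|_{L^2}\le1$ and $\|g(x,\cdot)\|_{L^2}\le1$ for all $x,y$. Then, for $0<h\le1$,
\[
\|\cA(\Delta_hf,g)\|_{L^2}^2\lesssim h^{\frac19}\log(2/h).
\]
\end{proposition}

We first deduce \textbf{Theorem \ref{thm_decay}} and then prove the propositions in order.

\subsection{Proof of Theorem \ref{thm_decay}}
By the symmetry in \textbf{Remark \ref{rmk_length}}, it is enough to estimate $\cA(\Delta_hf,g)$.

We may assume that $(\gamma,\rho)$ is a short graph. Indeed, take $\gamma_1$ as the new parameter. This leaves $\chi$ unchanged at each point of the curve, divides $W$ and $\chi'\wedge\chi''$ by $(\gamma_1')^3$, and divides $\rho$ by $|\gamma_1'|$. So $A$ is replaced by a fixed power of itself, and $\|\rho\|_{C^1}$ grows by a factor $\lesssim1$. Since $|I|\lesssim1$, a partition of unity at scale $(2L)^{-3}$ costs another factor $\lesssim1$. Finally, we split $\rho$ into real and imaginary parts, normalize them, and translate each arc to the origin. The last step only translates $f$ and $g$.

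By \eqref{eq_trivial} and density, we may take $f,g$ bounded. Put $Q:=[0,1]^2$ and $Q^*:=[-3,3]^2$. We claim that
\begin{equation}\label{eq_local}
\|\cA(\Delta_hf,g)\|_{L^1(Q)}\lesssim h^{\frac1{19}}\|f\|_{L^2(Q^*)}\|g\|_{L^2(Q^*)}.
\end{equation}
The left side involves only the values of $f,g$ on $Q^*$. Thus we may assume that both are supported in $Q^*$ and have $L^2$ norm $1$. Let
\[
n_f(y):=1+\|f(\cdot,y)\|_{L^2},\qquad n_g(x):=1+\|g(x,\cdot)\|_{L^2}.
\]
Since $f$ is translated only in $x$ and $g$ only in $y$,
\[
\cA(\Delta_hf,g)(x,y)=n_f(y)\,n_g(x)\cdot\cA\big(\Delta_h(f/n_f),\,g/n_g\big)(x,y).
\]
The function $n_f(y)n_g(x)$ has norm at most $4$ in $L^2(Q)$. By \textbf{Proposition \ref{prop_L2}}, the last factor has $L^2$ norm $\lesssim h^{1/18}\log^{1/2}(2/h)\lesssim h^{1/19}$. The Cauchy--Schwarz inequality gives \eqref{eq_local}.

The same estimate holds for all integer translates of $Q$ and $Q^*$. The translates of $Q^*$ have bounded overlap, so summing these estimates proves the theorem. \qed

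\subsection{Proof of Proposition \ref{prop_chord}: the geometry of chords}
The mean value theorem gives $|u|\approx|v|\approx|D|$, so $\Omega$ misses both axes. For fixed $u\ne0$, the function $t\mapsto v=\varphi(t+u)-\varphi(t)$ is defined on an interval and has derivative $D\ne0$. Hence the map is injective, and the vertical sections of $\Omega$ are intervals. Likewise, the horizontal section at height $v\ne0$ is the image of an interval under the continuous function $\tau\mapsto\varphi^{-1}(\tau+v)-\varphi^{-1}(\tau)$.

Put $p:=\varphi'(t)$ and $q:=\varphi'(s)$, so that $D=q-p$. We have $du=ds-dt$ and $dv=q\,ds-p\,dt$. Thus the Jacobian has modulus $|D|$, the map is a diffeomorphism onto an open set, and
\begin{equation}\label{eq_inverse}
t_v=s_v=\frac1D,\qquad t_u=-\frac qD,\qquad s_u=-\frac pD .
\end{equation}
Together with $\nabla D=(\varphi''(s)-\varphi''(t))\nabla t+(\varphi''(s),0)$, this proves \eqref{eq_sizes}.

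Finally, \eqref{eq_inverse} gives $\partial_v\gamma(t)=(1,p)/(q-p)$, $p_u=-\varphi''(t)q/D$, and $q_u=-\varphi''(s)p/D$. Therefore
\[
\partial_u\partial_v\gamma(t)=\frac{(p_u-q_u,\ qp_u-pq_u)}{D^2}=\frac{\varphi''(s)\,(p,p^2)-\varphi''(t)\,(q,q^2)}{D^3},
\]
which is \eqref{eq_key}. \qed

\subsection{Proof of Proposition \ref{prop_kernel}: the \texorpdfstring{$TT^*$}{TT*} argument}
The kernel is $C^1$ on $\Omega$. It vanishes outside the compact set $\gamma(\supp\rho)-\gamma(\supp\rho)$, which lies in $\Omega\cup\{0\}$. Hence it is $C^1$ away from the origin, and \eqref{eq_pointwise} follows from \eqref{eq_sizes}.

To prove \eqref{eq_operator}, write the phase as $\lambda\Phi(u,v)$, where $\lambda:=|\zeta|$ and $\Phi:=\omega\cdot\gamma(t)$ for a unit vector $\omega$.

\begin{lemma}[Non-degeneracy of the phase]\label{lem_phase}
On $\Omega$ we have $|\Phi_{uvv}|\lesssim|u|^{-3}$. Moreover, either $|\Phi_{uv}|\gtrsim|u|^{-2}$ on all of $\Omega$, or $|\Phi_{uvv}|\gtrsim|u|^{-3}$ on all of $\Omega$.
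\end{lemma}

\begin{proof}
Let $\theta:=\omega\cdot\chi$. Compute $\chi'\wedge\chi''$ in an orthonormal basis containing $\omega$. Then admissibility and \eqref{eq_L} give
\[
|\theta'|+|\theta''|\ge L^{-1},\qquad|\theta'|,\ |\theta''|\le L\qquad\text{on }I.
\]
The quotients $\theta_1:=(\theta(s)-\theta(t))/u$ and $\theta_2:=(\theta'(s)-\theta'(t))/u$ are values of $\theta'$ and $\theta''$ at points of $I$. By \eqref{eq_inverse} we have $\partial_v=D^{-1}(\partial_t+\partial_s)$, so \eqref{eq_key} yields
\[
\Phi_{uv}=B\theta_1,\qquad\Phi_{uvv}=\frac BD\,(\theta_2+H\theta_1),
\]
where
\[
B:=-\frac{u\,\varphi''(t)\varphi''(s)}{D^3},\qquad
H:=\frac{\varphi'''(t)}{\varphi''(t)}+\frac{\varphi'''(s)}{\varphi''(s)}-3\,\frac{\varphi''(s)-\varphi''(t)}{\varphi'(s)-\varphi'(t)}.
\]
Here $|B|\approx|u|^{-2}$ and $|H|\le5A^2\le L$, which proves the upper bound.

If $|\theta'|\ge1/(8L^2)$ throughout $I$, the first alternative holds. Otherwise $|\theta'|\le1/(8L^2)+L|I|\le1/(4L^2)$ throughout $I$. Then $|\theta_2|\ge3/(4L)$ and $|H\theta_1|\le1/(4L)$, so the second alternative holds.
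\end{proof}

The operator $T_\zeta T_\zeta^*$ has kernel
\[
N(u,u')=\int_Je(\psi(v))\,b(v)\,dv,\qquad
\psi(v):=\lambda\big(\Phi(u,v)-\Phi(u',v)\big),\quad b(v):=a(u,v)\,a(u',v),
\]
where $J$ is the open interval of those $v$ with $(u,v),(u',v)\in\Omega$. Suppose that $u\neq u'$ and $J\neq\varnothing$. Then $b\in C^1_c(J)$, and \eqref{eq_sizes} and \eqref{eq_pointwise}, applied to $a=K_0$, give
\[
|u'|\approx|u|,\qquad|J|\lesssim|u|,\qquad|b|\lesssim|u|^{-2},\qquad|b'|\lesssim|u|^{-3}.
\]
In particular, $|N(u,u')|\lesssim|u|^{-1}$.

For $v\in J$, the segment from $(u',v)$ to $(u,v)$ lies in $\Omega$, and along it the first coordinate has modulus $\approx|v|\approx|u|$. Integrate the bounds of \textbf{Lemma \ref{lem_phase}} over this segment, noting that a continuous function without zeros keeps its sign. With $\mu:=\lambda|u-u'|/|u|$, we obtain $|\psi''|\lesssim\mu|u|^{-2}$ on $J$, and one of two cases occurs.
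\begin{itemize}
\item $|\psi'|\gtrsim\mu|u|^{-1}$ on $J$. Integration by parts gives
\[
|N(u,u')|\le\int_J\Big(\frac{|b'|}{|\psi'|}+\frac{|b\,\psi''|}{|\psi'|^2}\Big)dv\lesssim|u|^{-1}\mu^{-1}.
\]
\item $|\psi''|\gtrsim\mu|u|^{-2}$ on $J$. Van der Corput's estimate, \textbf{Lemma \ref{lem_vdc}}, gives
\[
|N(u,u')|\lesssim|u|\,\mu^{-\frac12}\|b'\|_{L^1}\lesssim|u|^{-1}\mu^{-\frac12}.
\]
\end{itemize}
Since $\min(1,\mu^{-1})\le\mu^{-1/2}$, in both cases $|N(u,u')|\lesssim|u|^{-1}\mu^{-1/2}$. Consequently,
\[
\int|N(u,u')|\,du'\lesssim\int_{|u'|\lesssim|u|}\frac{du'}{(\lambda\,|u|\,|u-u'|)^{1/2}}\lesssim\lambda^{-\frac12}.
\]
Schur's test, \textbf{Lemma \ref{lem_schur}}, gives $\|T_\zeta T_\zeta^*\|\lesssim\lambda^{-1/2}$, which is \eqref{eq_operator}. \qed

\subsection{Proof of Proposition \ref{prop_L2}: expanding the square}
Define
\[
F_u(x,y):=f(x+u,y)\,\overline{\Delta_hf(x,y)},\qquad G_v(x,y):=g(x,y+v)\,\overline{g(x,y)}.
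\]
With $(u,v)=\gamma(s)-\gamma(t)$, we have
\[
\|\cA(\Delta_hf,g)\|_{L^2}^2=\iint\rho(t)\rho(s)\iint(F_{u+h}-F_u)(x+t,y)\,G_v(x,y+\varphi(t))\,dx\,dy\,dt\,ds .
\]
Apply Plancherel's theorem in $(x,y)$ and pass to chord coordinates. This gives
\begin{equation}\label{eq_square}
\|\cA(\Delta_hf,g)\|_{L^2}^2=\int_{\R^2}\iint\big(\widehat{F_{u+h}}-\widehat{F_u}\big)(\zeta)\,\widehat{G_v}(-\zeta)\,K_\zeta(u,v)\,du\,dv\,d\zeta .
\end{equation}
The integral converges absolutely, since $F_u,G_v$ are bounded in $L^2$ and $|K_\zeta|=|a|$ is integrable. We split it at $|\zeta|=R$, where $R\ge1$ is chosen below.

\textit{The part $|\zeta|>R$.} The assumptions on the fibers give
\[
\int\|F_u\|_{L^2}^2\,du=\int\|f(\cdot,y)\|_{L^2}^2\,\|\Delta_hf(\cdot,y)\|_{L^2}^2\,dy\le24,
\]
and likewise $\int\|G_v\|_{L^2}^2\,dv\le6$. Apply \eqref{eq_operator} for each $\zeta$, followed by the Cauchy--Schwarz inequality in $\zeta$ and Plancherel's theorem. This part of \eqref{eq_square} is therefore $\lesssim R^{-1/4}$ in modulus.

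\textit{The part $|\zeta|\le R$.} After a translation in $u$, this part equals
\begin{equation}\label{eq_low}
\iint\int_{|\zeta|\le R}\widehat{F_u}(\zeta)\,\widehat{G_v}(-\zeta)\,\big(K_\zeta(u-h,v)-K_\zeta(u,v)\big)\,d\zeta\,du\,dv .
\end{equation}
The integral $\int|F_u(x,y)|\,dx$ is at most $2$, and it vanishes for $|y|>3$. Plancherel's theorem in $y$ thus gives $\int|\widehat{F_u}(\zeta)|^2\,d\zeta_2\le24$ for all $u$ and $\zeta_1$. In the same way, $\int|\widehat{G_v}(\zeta)|^2\,d\zeta_1\le6$ for all $v$ and $\zeta_2$. Hence
\[
\int_{|\zeta|\le R}\big|\widehat{F_u}(\zeta)\,\widehat{G_v}(-\zeta)\big|\,d\zeta\le24R\qquad\text{for all }u,v.
\]
The difference of kernels in \eqref{eq_low} vanishes for $|w|>2$. We estimate it by the first bound in \eqref{eq_pointwise} when $|w|\le2h$, and by the second bound and the mean value theorem otherwise. The modulus of \eqref{eq_low} is then
\[
\lesssim R\int_{|w|\le3h}\frac{dw}{|w|}+R\int_{2h<|w|\le2}\frac{Rh}{|w|^2}\,dw\lesssim R^2h\log(2/h).
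\]

Altogether, $\|\cA(\Delta_hf,g)\|_{L^2}^2\lesssim R^{-1/4}+R^2h\log(2/h)$. Take $R=h^{-4/9}$. \qed

\section{Smoothing inequalities for admissible and real analytic curves}

Both smoothing theorems follow from \textbf{Theorem \ref{thm_decay}} through the next lemma, which makes no assumption on the shape of the curve.

\begin{lemma}[From differences to Sobolev norms]\label{lem_sobolev}
Let $\sigma>0$ and $M\ge\|\rho\|_{L^1}$. Suppose that, for all $0<h\le1$ and $f,g\in L^2(\R^2)$,
\begin{equation}\label{eq_holder}
\|\cA_{\gamma,\rho}(\Delta^{(1)}_hf,g)\|_{L^1}+\|\cA_{\gamma,\rho}(f,\Delta^{(2)}_hg)\|_{L^1}\le Mh^\sigma\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
Then \eqref{eq_smoothing} holds for every $0<\varepsilon<\sigma/2$, with constant $C_{\sigma,\varepsilon}M$.
\end{lemma}

\begin{proof}
Write $f=\sum_{j\ge0}f_j$, where $\widehat{f_j}$ is the restriction of $\widehat f$ to $|\xi_1|<1$ if $j=0$, and to $2^{j-1}\le|\xi_1|<2^j$ if $j\ge1$. Decompose $g=\sum_{k\ge0}g_k$ in the same way with respect to $\xi_2$.

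For $j\ge1$ and $h=2^{-j-1}$, we have $|e(h\xi_1)-1|\ge1$ on the support of $\widehat{f_j}$. So $f_j=\Delta_h^{(1)}\tilde f_j$ for some $\tilde f_j$ with $\|\tilde f_j\|_{L^2}\le\|f_j\|_{L^2}$, and similarly for $g_k$. Use \eqref{eq_holder} for the larger index, or \eqref{eq_trivial} if $j=k=0$. We obtain
\begin{align*}
\|\cA_{\gamma,\rho}(f_j,g_k)\|_{L^1}&\le M\,2^{-\sigma\max(j,k)}\|f_j\|_{L^2}\|g_k\|_{L^2}\\
&\le4^{\varepsilon}M\,2^{-(\sigma/2-\varepsilon)(j+k)}\|f\|_{H^{(-\varepsilon,0)}}\|g\|_{H^{(0,-\varepsilon)}}.
\end{align*}
Now sum over $j$ and $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_admissible}}
\textbf{Remark \ref{rmk_length}} gives $\|\rho\|_{L^1}\le2A^5\|\rho\|_{C^1}$. By \textbf{Theorem \ref{thm_decay}}, we may therefore apply \textbf{Lemma \ref{lem_sobolev}} with $M=A^C\|\rho\|_{C^1}$, $\sigma=\frac1{19}$, and $\varepsilon=\frac1{40}$. \qed

\subsection{Proof of Theorem \ref{thm_analytic}}
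For $\alpha\in\R$, let $E_\alpha(x):=\int_0^xe^{\alpha z}\,dz$. Thus $E_0(x)=x$, and $E_\alpha(x)=(e^{\alpha x}-1)/\alpha$ otherwise. The image of $\gamma$ lies in one of the curves \eqref{eq_four} exactly when
\begin{equation}\label{eq_exceptional}
aE_\alpha(\gamma_1)+bE_\beta(\gamma_2)\equiv c\qquad\text{for some }\alpha,\beta,c\in\R\text{ and }(a,b)\in\R^2\setminus\{0\}.
\end{equation}
By analyticity, such an identity holds on $I$ once it holds on a subinterval.

\subsubsection{The degenerate curves}\label{subsub_ode}
We show that \eqref{eq_exceptional} holds if one of the functions
\begin{equation}\label{eq_functions}
\gamma_1',\qquad\gamma_2',\qquad W,\qquad\chi'\wedge\chi''
\end{equation}
vanishes identically. Observe that a smooth plane curve $\eta$ with $\eta'\wedge\eta''\equiv0$ lies in a line on some subinterval. Indeed, either $\eta$ is constant, or $\eta'/|\eta'|$ is constant on an interval where $\eta'\neq0$. If one of the first three functions vanishes identically, then $W\equiv0$, and this observation gives \eqref{eq_exceptional} with $\alpha=\beta=0$.

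In the remaining case, apply the observation to $\chi$ on an interval where $\gamma_1'\gamma_2'W\ne0$. On a subinterval we get $\alpha\chi_1-\beta\chi_2=\kappa$, with constants $(\alpha,\beta)\ne0$ and $\kappa$. By the definition of $\chi$, this says that
\[
\alpha\gamma_1'-\beta\gamma_2'=\kappa\,\frac{W}{\gamma_1'\gamma_2'}=\kappa\,\Big(\log\Big|\frac{\gamma_2'}{\gamma_1'}\Big|\Big)'.
\]
Since $W\ne0$, we have $\kappa\ne0$, and we normalize $\kappa=1$. Integration gives $e^{\beta\gamma_2}\gamma_2'=ae^{\alpha\gamma_1}\gamma_1'$ for a constant $a$. Hence $aE_\alpha(\gamma_1)-E_\beta(\gamma_2)$ is constant, which is \eqref{eq_exceptional}.

\subsubsection{Proof of sufficiency: removing finitely many points}
Suppose that \eqref{eq_exceptional} fails. Constants may now depend on $\gamma$ and $\rho$. Choose an open interval $J$ with $\supp\rho\subset J\Subset I$. The functions \eqref{eq_functions} are meromorphic, and by \textsc{Section \ref{subsub_ode}} none of them vanishes identically. Let $Z$ be the finite set consisting of their zeros and poles in $\overline J$ and the endpoints of $J$.

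The zeros have finite order. So there is $n\ge1$ such that, for all $0<\delta\le\frac12$, the curve $\gamma$ is $\delta^{-n}$-admissible on each component of
\[
J_\delta:=\{t\in J:\dist(t,Z)>\delta\}.
\]
Using a smooth cutoff at scale $\delta$ around $Z$, write $\rho=\rho_0+\sum_{i\geq1}\rho_i$, with at most $\#Z$ terms in the sum. Here $\|\rho_0\|_{L^1}=O(\delta)$, and for $i\ge1$ the function $\rho_i$ is compactly supported in a component of $J_\delta$ and has $\|\rho_i\|_{C^1}=O(\delta^{-1})$.

Apply \eqref{eq_trivial} to $\rho_0$ and \textbf{Theorem \ref{thm_decay}} to the other pieces. The left side of \eqref{eq_holder} is then
\[
O\big(\delta+\delta^{-Cn-1}h^{\frac1{19}}\big)\|f\|_{L^2}\|g\|_{L^2}.
\]
Take $\delta=h^\sigma/2$ with $\sigma:=1/(19(Cn+2))$. This proves \eqref{eq_holder}, and \textbf{Lemma \ref{lem_sobolev}} gives \eqref{eq_smoothing}.

\subsubsection{Proof of necessity: a modulation symmetry}
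Suppose that \eqref{eq_exceptional} holds. By symmetry, assume that $a\ne0$. Define
\[
P_1(x,y):=aE_\alpha(x)\,e^{\beta y},\qquad P_2(x,y):=b\,e^{\alpha x}E_\beta(y).
\]
Since $E_\alpha(x+z)=E_\alpha(x)+e^{\alpha x}E_\alpha(z)$, the quantity
\[
P_1(x+\gamma_1(t),y)+P_2(x,y+\gamma_2(t))=P_1(x,y)+P_2(x,y)+c\,e^{\alpha x+\beta y}
\]
does not depend on $t$. Let $\phi\in C_c^\infty(\R^2)$ equal $1$ on a square so large that $\cA_{\gamma,\rho}(\phi,\phi)=\int\rho$ on $[0,1]^2$. For $\lambda\ge1$, put $f_\lambda:=e(\lambda P_1)\phi$ and $g_\lambda:=e(\lambda P_2)\phi$. Then, for every $\varepsilon>0$,
\[
\|\cA_{\gamma,\rho}(f_\lambda,g_\lambda)\|_{L^1}=\|\cA_{\gamma,\rho}(\phi,\phi)\|_{L^1}\ge\Big|\int\rho\Big|>0,\qquad
\|g_\lambda\|_{H^{(0,-\varepsilon)}}\le\|\phi\|_{L^2}.
\]
On the other hand, $\partial_xP_1=ae^{\alpha x+\beta y}$ never vanishes. One integration by parts shows that the Fourier transform of $f_\lambda$ in $x$ is $O(\langle\xi_1\rangle/\lambda)$, uniformly in $y$. It vanishes for $y$ outside a fixed bounded set. Splitting at $|\xi_1|=\lambda^{1/2}$, we find
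\[
\|f_\lambda\|_{H^{(-\varepsilon,0)}}^2\le O(\lambda^{-\frac12})+\lambda^{-\varepsilon}\|\phi\|_{L^2}^2\longrightarrow0\qquad(\lambda\to\infty).
\]
Hence \eqref{eq_smoothing} fails for every $\varepsilon>0$. \qed

\appendix
\section{Van der Corput's lemma and Schur's test}\label{sec_appendix}

Both estimates can be found in \cite[Chapters VII and VIII]{St}.

\begin{lemma}[Van der Corput]\label{lem_vdc}
Let $J$ be an open interval, let $\psi\in C^2(J)$ be real with $|\psi''|\ge\Lambda>0$, and let $b\in C^1_c(J)$. Then $|\int_Je(\psi)\,b|\le C\Lambda^{-1/2}\|b'\|_{L^1}$, with $C$ absolute.
\end{lemma}

\begin{lemma}[Schur]\label{lem_schur}
Let $N$ be a measurable kernel with $|N(u,u')|=|N(u',u)|$ and $\int|N(u,u')|\,du'\le M$ for almost every $u$. Then the integral operator with kernel $N$ has norm at most $M$ on $L^2(\R)$.
\end{lemma}

\end{document}
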